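\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\LARGE The Thouless effect in general ferromagnetic chains:\\[2pt] the size of the jump and a criterion for continuity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.8cm

\begin{quote}
{\small
\textbf{Abstract.} We consider Ising chains with summable ferromagnetic couplings $J(|x-y|)$ and ask when the spontaneous magnetization $M$ jumps at the critical point, and by how much. Let $C_-=\liminf_{N}(\log N)^{-1}\sum_r\min(r,N)J(r)$. For every $J$ we prove that $M(\beta)>0$ implies $2\beta C_-M(\beta)^2\ge1$. For every nonincreasing $J$, and more generally whenever a fixed fraction of each tail of $J$ is carried by a nonincreasing minorant, we prove that $M(\beta_c)=(2\beta_cC_-)^{-1/2}$. In this class the transition is therefore continuous if and only if $C_-=\infty$. It is also continuous for every $J$ with $r^2J(r)\to\infty$. Reflection positivity is not used. The proof is a contour argument that needs neither a large nearest-neighbor coupling nor a low temperature.
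}
\end{quote}

\section{Introduction}

We study the chain with formal Hamiltonian
\begin{equation}\label{ham}
H(\sigma)=-\sum_{x<y}J(y-x)\sigma_x\sigma_y,\qquad J\ge0,\qquad 0<\sum_{r\ge1}J(r)<\infty .
\end{equation}
For $J(r)=r^{-2+\alpha}$ a phase transition was established by Dyson \cite{Dy1} when $0<\alpha<1$, and by Fr\"ohlich and Spencer \cite{FS} when $\alpha=0$. Thouless \cite{Th} predicted that for $\alpha=0$ the spontaneous magnetization $M$ is discontinuous at the critical point, and Dyson \cite{Dy2} found this effect in a hierarchical model. This leads to the problem considered here: \emph{which chains \eqref{ham} show the Thouless effect, and how large is the jump?}

Aizenman, Chayes, Chayes and Newman \cite{ACCN} proved that $2\beta_cBM(\beta_c)^2\ge1$ when $r^2J(r)\to B\in(0,\infty)$. Whether equality holds was asked in \cite{ACCN,IN}, and it was recently proved by Bhattacharya \cite{Bh}. An analogue for hierarchical percolation is due to B\"aumler and Hutchcroft \cite{BH}. On the other side, Aizenman, Duminil-Copin and Sidoravicius \cite{ADS} proved that $M(\beta_c)=0$ for reflection positive couplings whose associated random walk is transient. This covers $0<\alpha<1$. For independent percolation see Berger \cite{Be}.

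General couplings were taken up by Wang, Li, Chen and Yao \cite{WLCY}, in terms of
\[
E_J(N)=\sum_{r\ge1}\min(r,N)J(r),\qquad
C_-(J)=\liminf_{N\to\infty}\frac{E_J(N)}{\log N},\qquad C_+(J)=\limsup_{N\to\infty}\frac{E_J(N)}{\log N}.
\]
They show that $\beta_c<\infty$ if and only if $C_->0$, and that $2\beta_cC_+M(\beta_c)^2\ge1$ if in addition $C_+<\infty$. They ask whether this bound is attained, and what happens when $C_+=\infty$.

We show that the jump is governed by $C_-$ and not by $C_+$. For all $J$ we prove the lower bound with $C_-$. For a class which contains all nonincreasing couplings we prove the matching upper bound, including the case $C_-=\infty$, and so answer both questions in this class. Some very sparse chains are left out; see Section \ref{conc}.

The heuristics are as follows. A domain wall in a background of magnetization $M$ costs $2\beta M^2E_J(N)$ at scale $N$ and has entropy $\log N$. Order is lost if the entropy wins along some sequence of scales, which gives the lower bound. If the energy wins at all large scales with room to spare, the order should survive a small increase of the temperature, so we are not at $\beta_c$. Proving this requires a Peierls argument at an arbitrary ordered temperature.

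A related argument at low temperature is due to Bissacot, Endo, van Enter, Kimura and Ruszel \cite{BEEKR}. The contour method of Cassandro et al.\ \cite{CFMP} assumed $J(1)\gg1$. The idea of \cite{BEEKR} is that this assumption only concerns the first few scales. A logarithmic, or small power, lower bound on the energy of a wall is all that the contours need, and any surplus interaction can be discarded by monotonicity (see also \cite{LP}). We also use a logarithmic bound and monotonicity, but with the sharp constant. At each scale we take from $J$ just enough coupling to beat the entropy, and we keep the rest for later scales.

Near $\beta_c$ two further tools are needed. On the first scales, the Lee--Yang theorem \cite{LY} replaces the large parameter; continuation in the field by this theorem goes back to Lebowitz and Penrose \cite{LPe}. On the later scales, the spin flip is replaced by an interpolation based on an inequality of Lebowitz \cite{Le}, in the spirit of the surface tension bound of Lebowitz and Pfister \cite{LPf}. The alternative ``two defects or one wall'' used to build the contours comes from the renormalization of Duminil-Copin, Garban and Tassion \cite{DGT}; see also \cite{NS}. Our proof of the lower bound is a rigorous form of the argument of Thouless, and an earlier conditional one is in \cite{SS}. No result of \cite{Bh} or \cite{WLCY} enters the proofs.

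Section \ref{notation} contains the notation and the correlation inequalities, and Section \ref{main} the results. The contours are constructed and counted in Section \ref{contours}. The theorems are proved in Section \ref{proof}, and Section \ref{conc} discusses what remains open.

\section{Notation}\label{notation}

Intervals are intervals of $\Z$, and $\bar\sigma_B=|B|^{-1}\sum_{x\in B}\sigma_x$. We put $F_J(N)=\sum_{r>N}J(r)$, so that $E_J(N)=\sum_{m=0}^{N-1}F_J(m)$.

It is convenient to absorb $\beta$ into the couplings. For couplings $I=(I_{xy})$, a field $g=(g_x)$ and a finite set $\Lambda$, let
\[
Z_\Lambda(I,g)=\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Big(\sum_{x<y\in\Lambda}I_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda}g_x\sigma_x\Big),
\]
and let $\la\cdot\ra_{\Lambda,I,g}$ be the corresponding Gibbs state. When $I,g\ge0$, the Griffiths inequalities show that correlations are nonnegative and nondecreasing in $I$, $g$ and $\Lambda$. The limit $\Lambda\uparrow\Z$ is denoted by $\la\cdot\ra_{I,g}$. We write $\|g\|=\sum_x|g_x|$.

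For translation-invariant $I_{xy}=I(y-x)\ge0$ we write $\|I\|=\sum_{r\ge1}I(r)$. For a constant field $h$, let $P(I,h)$ be the pressure and $\mm(I,h)=\la\sigma_0\ra_{I,h}$. The spontaneous magnetization and the critical point are
\[
M(\beta)=\lim_{h\downarrow0}\mm(\beta J,h),\qquad \beta_c=\inf\{\beta:M(\beta)>0\}>0 .
\]
We use the following standard facts (see \cite{FV}). The function $M$ is nondecreasing and right-continuous. It equals $\la\sigma_0\ra^+$, where the plus state $\mu^+$ is translation invariant and mixing.

\begin{lemma}[Lebowitz \cite{Le}]\label{leb}
Let $0\le I'\le I$ and $|g'|\le g$, and let $\la\cdot\ra$ and $\la\cdot\ra'$ be the states in $\Lambda$ for $(I,g)$ and $(I',g')$. Then $|\la\sigma_x\ra'|\le\la\sigma_x\ra$ and
\[
\la\sigma_x\sigma_y\ra-\la\sigma_x\sigma_y\ra'\ \ge\ \big|\la\sigma_x\ra\la\sigma_y\ra'-\la\sigma_y\ra\la\sigma_x\ra'\big| .
\]
\end{lemma}

\begin{proof}
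Take independent samples $\sigma,\sigma'$ and put $t_x=\sigma_x\sigma'_x$. Given $t$, the spins $\sigma$ have nonnegative couplings $I_{xy}+I'_{xy}t_xt_y$ and nonnegative fields $g_x+g'_xt_x$. Hence $\sigma_x(1\pm t_x)$ and $\sigma_x\sigma_y(1\mp t_x)(1\pm t_y)$ have nonnegative expectations. Expanding them gives the claims.
\end{proof}

In particular $Z_\Lambda(I,g')\le Z_\Lambda(I,g)$ whenever $I\ge0$ and $|g'|\le g$.

The next lemma says that if couplings of total mass $f$ are removed, a field much smaller than $f$ restores the magnetization.

\begin{lemma}\label{ly}
Let $0\le I_i\le\beta_0J$ be translation invariant, with $\|\beta_0J-I_i\|\le Cf_i$ and $0<f_i\to0$. Then $\mm(I_i,\zeta f_i)\to M(\beta_0)$ for every $\zeta>0$.
\end{lemma}

\begin{proof}
The removed bonds act on each site with a field of size at most $2Cf_i$. For $\zeta>2C$, the inequalities of Holley and Griffiths therefore give
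\[
\mm(\beta_0J,(\zeta-2C)f_i)\le\mm(I_i,\zeta f_i)\le\mm(\beta_0J,\zeta f_i),
\]
and the claim follows for these $\zeta$.

By the Lee--Yang theorem, $\partial_h\log Z_\Lambda(I,h)=\sum_{j=1}^{|\Lambda|}(e^{2h}+\xi_j)/(e^{2h}-\xi_j)$ with $|\xi_j|=1$. This has positive real part when $\operatorname{Re}h>0$. Holomorphic functions on a half-plane with nonnegative real part, bounded at one point, form a normal family. Dividing by $|\Lambda|$ and letting $\Lambda\uparrow\Z$, we see that $\mm(I,\cdot)$ extends holomorphically to $\operatorname{Re}h>0$ with nonnegative real part. So the functions $\zeta\mapsto\mm(I_i,\zeta f_i)$ also form a normal family. Every limit point equals $M(\beta_0)$ on $(2C,\infty)$, hence everywhere.
\end{proof}

Magnetization in a weak field gives two-point correlations in zero field, once some coupling is added.

\begin{lemma}\label{var}
Let $I,v\ge0$ be translation invariant and summable, and let $h>0$. Then
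\[
\sum_{r\ge1}v(r)\big(\mm(I,h)^2-\la\sigma_0\sigma_r\ra_{I+v,0}\big)_+\le h .
\]
\end{lemma}

\begin{proof}
Let $v'$ be the restriction of $v$ to those $r$ for which the bracket is positive. The inequalities of Jensen and Griffiths give
\[
P(I+v',0)-P(I,0)\le\sum_rv'(r)\la\sigma_0\sigma_r\ra_{I+v,0},\qquad
P(I+v',h)-P(I,h)\ge\|v'\|\,\mm(I,h)^2 .
\]
It remains to note that $P(I+v',h)\le P(I+v',0)+h$ and $P(I,h)\ge P(I,0)$.
\end{proof}

\section{Main Results}\label{main}

The first result holds for every chain.

\begin{theorem}\label{thm1}
Let $J$ be as in \eqref{ham}. If $M(\beta)>0$, then $2\beta C_-(J)M(\beta)^2\ge1$. In particular, if $\beta_c<\infty$ and $C_-(J)<\infty$, then
\[
M(\beta_c)\ge(2\beta_cC_-(J))^{-1/2}>0 .
\]
\end{theorem}

\begin{definition}
A summable coupling $J\ge0$ is \emph{regular} if there are a nonincreasing function $A\ge0$ and a constant $\kappa>0$ such that $A(r)\le J(r)$ and $F_A(r)\ge\kappa F_J(r)$ for all large $r$.
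\end{definition}

Every coupling that is eventually nonincreasing is regular. So is every coupling that lies between two positive multiples of such a function.

\begin{theorem}\label{thm2}
Let $J$ be as in \eqref{ham}, with $\beta_c<\infty$, and let $J'\le J$ be regular with $C_-(J')>0$. Then
\[
M(\beta_c)\le(2\beta_cC_-(J'))^{-1/2},
\]
where the right-hand side is $0$ if $C_-(J')=\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Let $J$ be as in \eqref{ham}, with $\beta_c<\infty$.
\begin{itemize}
\item[(i)] If $J$ is regular, then $M(\beta_c)=(2\beta_cC_-(J))^{-1/2}$. In particular $M(\beta_c)=0$ if and only if $E_J(N)/\log N\to\infty$.
\item[(ii)] If $r^2J(r)\to\infty$, then $M(\beta_c)=0$, whether or not $J$ is regular.
\end{itemize}
\end{corollary}

For (i) take $J'=J$. For (ii) take $J'(r)=Br^{-2}\one_{r\ge r_B}$ and let $B\to\infty$. When $r^2J(r)\to B\in(0,\infty)$, part (i) is the identity of \cite{Bh}.

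\medskip
\noindent{\bf Remark:} The following examples, in which only large $r$ matter, show what is new.

(a) For $J(r)=r^{-2}\log\log r$ the transition is continuous. The associated random walk is recurrent, so the criterion of \cite{ADS} does not apply.

(b) For $J(r)=r^{-2}(2+\sin\log\log r)$ one has $C_\pm=2\pm2^{-1/2}$, so $2\beta_cM(\beta_c)^2=(2-2^{-1/2})^{-1}$. The bound of \cite{WLCY} is not attained.

(c) Let $b_k=2^{2^k}$, $R_k=\lceil e^{b_{k-1}}\rceil$ and $J(r)=\sum_{k\ge1}2b_kR_k^{-2}\one_{r\le R_k}$. We have $E_J(N)\ge b_k$ for $N\ge R_k$, and $E_J(N)=(1+o(1))b_k$ at $N=\lfloor R_{k+1}/b_{k+1}\rfloor$. Hence $C_-=1$ and $C_+=\infty$. The magnetization jumps, and $2\beta_cM(\beta_c)^2=1$.

\section{Blocks and contours}\label{contours}

Theorem \ref{thm2} follows at once from the next statement.

\begin{proposition}\label{open}
Let $J'\le J$ be regular. Suppose that $M:=M(\beta_0)>0$ and $2\beta_0C_-(J')M^2>1$. Then $M(\beta)>0$ for some $\beta<\beta_0$.
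\end{proposition}

In this section we assume these hypotheses. We write $E=E_{J'}$ and $F=F_{J'}$, and we take $A,\kappa$ from the regularity of $J'$.

\subsection*{Choice of the constants}
The constants are chosen in the order in which they appear. Fix a finite $c<C_-(J')$ and $\eps\in(0,1/16)$ such that
\[
a:=2(1-16\eps)\beta_0cM^2>1 .
\]
Put $\rho=(1-2\eps)M$, $\rho_*=(1-4\eps)M$ and $q=\lceil32/\eps\rceil$. Take $\lambda$ with $\tanh(\lambda\rho)\ge1-\eps$, and put $C_0=4(q+8)\lambda$. Fix an integer $N\ge q+8$ with
\begin{equation}\label{N}
56/N\le\eps M,\qquad 8/N+4e^{C_0}N^{1-a}\le1/8 .
\end{equation}
For $k\ge0$ let
\[
N_k=2^kN,\qquad e_k=(1-3\eps)\beta_0c\log N_k,\qquad \rho_0=(1-\eps)M,\qquad\rho_{k+1}=\rho_k-28/N_k .
\]
Then $\rho_k\ge\rho$ for all $k$. Choose $K\ge1$ and then $n=4^p\ge\max(K,4)$ such that, for all $k\ge0$,
\begin{gather}
\eps2^{-k-5}\beta_0\kappa\rho_*^2K4^k>e_k+\lambda,\label{K}\\
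\eps\tfrac{k(k-1)}2\log2+\log n\ge\log(2K4^kN_k)+4/c,\label{n1}\\
10^{-5}\eps^2\beta_0M^2\kappa c\log n\ge\log(8N^3).\label{n2}
\end{gather}
Let $\eta=\eps M^2/(1200n)$ and $\mu=M+\eta$. Take $h_*>0$ with $\mm(\beta_0J,h_*)\le\mu$. Integrating along the fields $sg$, $s\in[0,1]$, we get
\begin{equation}\label{field}
Z_\Lambda(I,g)\le e^{\mu\|g\|}Z_\Lambda(I,0)\qquad\text{whenever }0\le I\le\beta_0J\text{ and }0\le g\le h_* .
\end{equation}

Since $E(4m)-c\log m\to\infty$, there are arbitrarily large integers $L$ such that
\begin{equation}\label{sun}
E(4m)-E(4L)\ge c\log(m/L)\qquad\text{for all integers }m\ge L .
\end{equation}
The last parameter is such an $L$. It will be subject to finitely many conditions of the form ``$L$ is large''. The scales are $\ell_0=nL$ and $\ell_{k+1}=N_k\ell_k$.

\subsection*{Splitting the interaction}
For $0\le j<p$ let $d_j=4^jL$, and set
\[
G_1=\sum_{j<p}d_j^2A(4d_j),\qquad G_2=\ell_0F_A(4\ell_0),\qquad G=G_1+G_2 .
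\]
Split $(4L,4\ell_0]$ into the intervals $(4d_j,16d_j]$. As $A$ is nonincreasing, we get $F_A(4L)\le12G/L$ and $E_A(4\ell_0)-E_A(4L)\le192G$. Monotonicity also gives $G\le\ell_0F_A(L)$. By regularity and \eqref{sun}, $E_A(4\ell_0)-E_A(4L)\ge\kappa c\log n$. Therefore
\begin{equation}\label{G}
G\ge\frac{\kappa c\log n}{192},\qquad F(4L)\le\frac{12G}{\kappa L},\qquad \frac GL\to0\quad\text{as }L\to\infty .
\end{equation}
We shall prove Proposition \ref{open} with
\[
\beta=\beta_0-G/L,
\]
where $L$ is so large that $\beta\ge(1-\eps)\beta_0$.

We reserve one portion of $\beta J$ for each scale. Let $\theta=\eps\beta/4$. For the first scales we use
\[
v(r)=\begin{cases}0,& r\le L,\\ \theta A(4d_j),& d_j<r\le4d_j,\ 0\le j<p,\\ \theta A(r),& r>\ell_0.\end{cases}
\]
Then $v\le\theta A$ and $\|v\|\le15\theta G/L$.

Call the level $k\ge0$ \emph{far} if $\ell_kF(32\ell_k)\ge K4^k$, and \emph{near} otherwise. For a far level put
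\[
v_k(r)=\eps2^{-k-3}\beta A(r)\one_{r>\ell_0},\qquad w_k=2v_k .
\]
At the near levels the shorter bonds supply the energy.

\begin{lemma}\label{store}
One can choose, for all near levels $k$, functions $w_k\ge0$ supported in $(4L,32\ell_k]$ such that $\sum_rrw_k(r)=e_k$ and $\sum_{k\text{ near}}w_k\le(1-\eps)\beta J'$.
\end{lemma}

\begin{proof}
Let $k$ be near, let $S=\sum_{4L<r\le32\ell_k}rJ'(r)$, and let $m=\lfloor\ell_k/(K4^k)\rfloor$. Then $m\ge L$, and \eqref{sun} gives
\[
c\log(m/L)\le E(4m)-E(4L)\le S+4mF(32\ell_k)\le S+4 .
\]
We have $m\ge\ell_k/(2K4^k)$ and $\log(\ell_k/\ell_0)=\sum_{i<k}\log N_i\ge\frac{k(k-1)}2\log 2$. So \eqref{n1} yields $S\ge(1-\eps)c\sum_{i\le k}\log N_i$, and hence $(1-\eps)\beta S\ge\sum_{i\le k}e_i$.

Now treat the near levels in increasing order. At level $k$, the part of $(1-\eps)\beta J'$ on $(4L,32\ell_k]$ that has not yet been used has first moment at least $e_k$. Let $w_k$ be the appropriate fraction of it.
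\end{proof}

We have $2v+\sum_{k\text{ far}}w_k\le\eps\beta J'$. So the translation-invariant couplings
\[
I_*=\beta J-2v-\sum_{k\ge0}w_k,\qquad I_0=I_*+2v,\qquad I_{k+1}=I_k+w_k
\]
all lie between $0$ and $\beta J$. Put
\[
T=\theta\eps M^2G/8 .
\]
The following lemma is the only place where the order at $\beta_0$ is used.

\begin{lemma}\label{start}
If $L$ is large, then $\ 2\ell_0\sum_rv(r)\big(M^2-\la\sigma_0\sigma_r\ra_{I_*+v,0}\big)_+\le T/2$.
\end{lemma}

\begin{proof}
By \eqref{G},
\[
\|\beta_0J-I_*\|\le\|J\|G/L+2\|v\|+\beta F(4L)\le CG/L
\]
with $C$ independent of $L$. Lemma \ref{ly} gives $\mm(I_*,\zeta G/L)\to M$ for each $\zeta>0$. By Lemma \ref{var} with $h=\zeta G/L$, the quantity to be bounded is at most
\[
2nG\Big[15\theta\big(M^2-\mm(I_*,\zeta G/L)^2\big)_++\zeta\Big].
\]
Since $T/G\ge\eps^2\beta_0M^2/64$, it suffices to take $\zeta$ small and then $L$ large.
\end{proof}

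\subsection*{Seeds, walls and contours}
The \emph{$k$-blocks} are the intervals $[i\ell_k,(i+1)\ell_k)$, and the \emph{$k$-junctions} are the points of $\ell_k\Z$. A $k$-junction $z$ is \emph{good} for $\sigma$ if the averages of $\sigma$ over $[z-\ell_k,z)$ and $[z,z+\ell_k)$ are both $\ge\rho_k$ or both $\le-\rho_k$. Otherwise it is \emph{defective}. A contour is a certificate that a junction is defective. It is made of seeds and walls.

Let $z$ be a $0$-junction and $U=[z-\ell_0,z+\ell_0)$. A \emph{seed} at $z$ consists of finitely supported weights $\omega_{xy}\ge0$ $(x<y)$, a finitely supported field $\gamma$, and a threshold $\tau$. It is \emph{present} in $\sigma$ if
\begin{equation}\label{X}
X(\sigma):=\sum_{x<y}\omega_{xy}(M^2-\sigma_x\sigma_y)+\sum_x(\gamma_x\sigma_x-\mu|\gamma_x|)\ge\tau ,
\end{equation}
and its \emph{energy} is $\tau/2$. The seeds at $z$ are the following.

\smallskip
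\textbf{S.1:} For each of the $2n$ cells $Q=[iL,(i+1)L)\subset U$ and each sign $s$, take $\omega=0$, $\gamma=\frac12sh_*\one_Q$ and $\tau=\frac12h_*\eta L$.

\textbf{S.2:} If $G_1\ge G/2$, there is one further seed, with $\gamma=0$ and $\tau=T$. For each $j<p$, cut $U$ into consecutive intervals of length $d_j$. Call two of them \emph{linked} if their indices differ by $2$ or $3$. Put $\omega_{xy}=\theta A(4d_j)$ when $x$ and $y$ lie in linked intervals. In that case $d_j<y-x<4d_j$, so different $j$ use different pairs.

\textbf{S.3:} If $G_1<G/2$, there are four further seeds, with $\tau=T$, one for each $0$-block $B\subset U$ and each sign $s$. Let $\varphi(y)=v(y-z+\ell_0)$ if $4\ell_0<y-z+\ell_0\le R$, and $\varphi(y)=0$ otherwise. Here $R$ is so large that $\ell_0\|\varphi\|\ge\theta G_2/2$. Put $\omega_{xy}=\one_B(x)\varphi(y)$ and $\gamma_y=s\rho_0\ell_0\varphi(y)$.

\smallskip
In all cases
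\begin{equation}\label{omega}
\omega_{xy}\le\one_U(x)\,v(y-x).
\end{equation}
For S.3 this holds because $v$ is nonincreasing on $(\ell_0,\infty)$.

A \emph{$k$-wall} at a $k$-junction $z$ is one of the two ways of naming the intervals
\[
[z-(7+q_k)\ell_k,\ z-7\ell_k)\qquad\text{and}\qquad[z+7\ell_k,\ z+(7+q_k)\ell_k)
\]
as $B^+$ and $B^-$. Here $q_k=q$ if $k$ is near and $q_k=1$ if $k$ is far. The wall is \emph{present} if $\bar\sigma_{B^+}\ge\rho$ and $\bar\sigma_{B^-}\le-\rho$. Its \emph{window} is $W=[z-(q+8)\ell_k,z+(q+8)\ell_k)$, and its \emph{energy} is $a\log N_k-C_0$.

\begin{definition}
A \emph{$0$-contour} at $z$ is a seed at $z$. A \emph{$(k+1)$-contour} at a $(k+1)$-junction $z$ consists of a $k$-contour at a $k$-junction $z'$ with $|z'-z|<\ell_{k+1}$, together with one of the following:
\begin{itemize}
\item[(1)] a $k$-contour at a $k$-junction $z''$ with $8\ell_k\le|z''-z'|\le2\ell_{k+1}$;
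\item[(2)] a $k$-wall at $z'$.
\end{itemize}
A contour $\Gamma$ is \emph{present} if all its seeds and walls are present. Its \emph{energy} $\En(\Gamma)$ is the sum of their energies.
\end{definition}

By induction, all the intervals $U$ and $W$ of a $k$-contour at $z$ lie in $[z-4\ell_k,z+4\ell_k)$. The two contours in (1) therefore occupy disjoint regions. This gives the following property.

\smallskip
\textbf{D:} Within one contour, different seeds have disjoint intervals $U$, and different walls of the same level have disjoint windows.

\begin{proposition}\label{geom}
If a $k$-junction $z$ is defective, then some $k$-contour at $z$ is present.
\end{proposition}

\begin{proof}
Let $k=0$ and suppose first that $G_1\ge G/2$. Assume that no seed S.1 is present. Then $|\bar\sigma_Q|\le M+2\eta$ for all cells $Q$. For linked intervals $B,B'$ it follows that $M^2-\bar\sigma_B\bar\sigma_{B'}\ge-5\eta$.

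Fix $j<p$. There are at least eight intervals of length $d_j$, so the graph of links is connected. Since $z$ is defective, either one of these intervals has an average of modulus less than $\rho_0$, or two linked ones have averages of opposite sign. In both cases some linked pair satisfies
\[
M^2-\bar\sigma_B\bar\sigma_{B'}\ge M^2-\rho_0(M+2\eta)\ge\eps M^2-5\eta .
\]
By \eqref{omega}, $\sum\omega_{xy}\le2\ell_0\|v\|\le30n\theta G$. For the seed S.2 we get
\[
X\ge\theta\eps M^2G_1-150n\eta\theta G\ge T .
\]

Suppose now that $G_1<G/2$. Let $\Phi=\sum_y\varphi(y)\sigma_y$, and let $s$ be a sign with $s\Phi=|\Phi|$. Since $z$ is defective, one of the two blocks $B\subset U$ has $s\bar\sigma_B<\rho_0$. For the corresponding seed S.3,
\[
X=\ell_0\big[(M^2-\rho_0\mu)\|\varphi\|+(\rho_0-s\bar\sigma_B)|\Phi|\big]\ge\tfrac14\theta G(\eps M^2-\eta)\ge T .
\]

For the induction step, let $z$ be a defective $(k+1)$-junction. Some $k$-junction $z'$ with $|z'-z|<\ell_{k+1}$ is defective, because otherwise $z$ would be good. If a $k$-junction $z''$ with $8\ell_k\le|z''-z'|\le2\ell_{k+1}$ is also defective, we obtain a contour of type (1).

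If not, the $k$-blocks in $[z'+7\ell_k,z'+2\ell_{k+1})$ have averages of a common sign and of modulus at least $\rho_k$. The same holds in $[z'-2\ell_{k+1},z'-7\ell_k)$. Only $14$ blocks lie in between. If the two signs were equal, both $(k+1)$-blocks adjacent to $z$ would have averages of that sign and of modulus at least $\rho_k-28/N_k=\rho_{k+1}$, and $z$ would be good. So the signs are opposite, and a $k$-wall at $z'$ is present.
\end{proof}

\subsection*{Entropy of contours}
Let $\mathcal W_k=\sum_\Gamma e^{-\En(\Gamma)}$, where the sum runs over the $k$-contours at a given junction.

\begin{proposition}\label{entropy}
If $L$ is large, then $\mathcal W_k\le N_k^{-3}$ for all $k\ge0$.
\end{proposition}

\begin{proof}
We have $\mathcal W_0\le4ne^{-h_*\eta L/4}+4e^{-T/2}$. The first term is at most $N^{-3}/2$ for large $L$. So is the second, by \eqref{n2}, because \eqref{G} gives $T/2\ge10^{-5}\eps^2\beta_0M^2\kappa c\log n$.

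There are at most $2N_k$ choices for $z'$, at most $4N_k$ for $z''$, and two walls at $z'$. If $\mathcal W_k\le N_k^{-3}$, then by \eqref{N}
\[
\mathcal W_{k+1}\le2N_k\mathcal W_k\big(4N_k\mathcal W_k+2e^{C_0}N_k^{-a}\big)
\le N_k^{-3}\big(8/N_k+4e^{C_0}N_k^{1-a}\big)\le N_{k+1}^{-3}.\qedhere
\]
\end{proof}

\section{Proof of the main Theorems}\label{proof}

\subsection{Proof of Theorem \ref{thm1}}
This proof does not use Section \ref{contours} or its constants. Let $M=M(\beta)>0$ and $\delta\in(0,1/4)$. For $x\in\Z$ and $t\in\N$, let $\Omega_x$ be the event that $\sigma$ has a positive sum on $[x,x+s)$ and on $[x-s,x)$ for every $s\ge t$. By the ergodic theorem we can fix $t$ so that $\mu^+(\Omega_x)\ge1-\delta$.

Given $N$, consider the $\lfloor N/2t\rfloor^2$ intervals $B=[x,y)$ with $x,y\in t\Z$ and $-N/2\le x<0<y\le N/2$. Let $\Omega_B=\Omega_x\cap\Omega_y$, and let $\Theta_B$ flip the spins in $B$.

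The events $\Theta_B\Omega_B$ are pairwise disjoint. Indeed, let $B'=[x',y')$ with $x<x'$. On $[x,x')$, a configuration of $\Theta_B\Omega_B$ has negative sum, while a configuration of $\Theta_{B'}\Omega_{B'}$ has positive sum. The case $y\ne y'$ is symmetric.

Let $Y_B=\sum_{i\in B,\,j\notin B}J(|i-j|)\sigma_i\sigma_j$. Exactly $2\min(r,|B|)$ bonds of length $r$ leave $B$, and $\la\sigma_0\sigma_r\ra^+\to M^2$. Hence
\[
|Y_B|\le2E_J(N),\qquad\la Y_B\ra^+\le2(M^2+\delta)E_J(N)+C_\delta ,
\]
with $C_\delta$ independent of $N$ and $B$. It follows that $\la Y_B\one_{\Omega_B}\ra^+\le2(M^2+3\delta)E_J(N)+C_\delta$. The DLR equations and Jensen's inequality now give
\[
\mu^+(\Theta_B\Omega_B)=\la\one_{\Omega_B}e^{-2\beta Y_B}\ra^+\ge(1-2\delta)\exp\Big(-2\beta\,\frac{2(M^2+3\delta)E_J(N)+C_\delta}{1-2\delta}\Big).
\]
These probabilities add up to at most one, so
\[
\log N\le\frac{2\beta(M^2+3\delta)}{1-2\delta}\,E_J(N)+O(1)\qquad\text{as }N\to\infty .
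\]
Divide by $\log N$, take the lower limit, and let $\delta\downarrow0$. This proves $2\beta C_-M^2\ge1$. The statement at $\beta_c$ follows from right-continuity. \qed

\subsection{Proof of Theorem \ref{thm2}}
We return to the setting of Section \ref{contours}. Our last requirement on $L$ is
\begin{equation}\label{small}
\|v\|+\sum_{k\ge0}\frac{\rho_*e_k+\lambda}{\ell_k}\le\frac{h_*}2 .
\end{equation}
The Peierls estimate is proved together with a lower bound on the magnetization, which is needed for the walls of the next level.

\begin{proposition}\label{energy}
For every $k\ge0$:
\begin{itemize}
\item[(a)] under $\la\cdot\ra_{I_k,0}$, each $k$-contour $\Gamma$ is present with probability at most $e^{-\En(\Gamma)}$;
\item[(b)] if $g\ge0$, and $g\ge\lambda/\ell_k$ on $(x-\ell_k,x+\ell_k)$, then $\la\sigma_x\ra_{I_k,g}>\rho_*$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that (a) implies (b) for the same $k$. Let $B$ be a $k$-block. By Propositions \ref{geom} and \ref{entropy}, we have $|\bar\sigma_B|\ge\rho$ with probability at least $1-N^{-3}\ge1-\eps$. For each of the $\ell_k$ translates $B'$ of $B$ that contain $x$, we may lower $g$ to $(\lambda/\ell_k)\one_{B'}$. Averaging over $B'$ and using translation invariance,
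\[
\la\sigma_x\ra_{I_k,g}\ge\frac{\la\bar\sigma_B\sinh(\lambda\bar\sigma_B)\ra_{I_k,0}}{\la\cosh(\lambda\bar\sigma_B)\ra_{I_k,0}}
\ge\la\bar\sigma_B\tanh(\lambda\bar\sigma_B)\ra_{I_k,0}\ge(1-\eps)^2\rho>\rho_* .
\]
The second inequality holds because increasing functions of $|\bar\sigma_B|$ are positively correlated.

We now prove (a) for $k$, assuming (b) for all $j<k$. Fix a $k$-contour $\Gamma$, and let $\omega^\Gamma$ be the sum of the weights of its seeds. By \eqref{omega} and property D, $\omega^\Gamma\le v$. To each $j$-wall of $\Gamma$ attach the field
\[
h=\rho_*e_j\,\frac{\one_{B^+}-\one_{B^-}}{|B^+|},
\]
and define
\[
g'=\sum_{\rm seeds}\gamma+\sum_{\rm walls}h,\qquad
g=\sum_{\rm seeds}|\gamma|+\sum_{\rm walls}\Big(|h|+\frac\lambda{\ell_j}\one_W\Big).
\]
At any site, the seeds S.1 contribute at most $h_*/2$ to $g$, and the seeds S.3 at most $\|v\|$. This again follows from \eqref{omega} and D. So $|g'|\le g\le h_*$ by \eqref{small}.

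The main estimate is that, as $\Lambda\uparrow\Z$,
\begin{equation}\label{key}
\log\frac{Z_\Lambda(I_k,g)}{Z_\Lambda(I_k-\omega^\Gamma,g')}\ \ge\ \sum_{\rm seeds}\Big(M^2\sum_{x<y}\omega_{xy}-\frac\tau2\Big)+\sum_{\rm walls}(2-4\eps)\rho_*^2e_j-o(1).
\end{equation}
To prove it we follow
\[
\Delta=\log Z_\Lambda(I,\tilde g)-\log Z_\Lambda(I-\omega^\Gamma,\tilde g')
\]
along a path of triples $(I,\tilde g,\tilde g')$ with $|\tilde g'|\le\tilde g$, ending at $(I_k,g,g')$. By Lemma \ref{leb}, increasing $I$ never decreases $\Delta$.

\smallskip
\emph{The seeds.} The path starts at $I=I_0$, with $\tilde g'=\sum\gamma$ and $\tilde g=\sum|\gamma|+\sum(\lambda/\ell_j)\one_W$. Replacing $\tilde g'$ by $\tilde g$ does not increase $\Delta$. Since $I_0-\omega^\Gamma\ge I_*+v$, the inequalities of Jensen and Griffiths give
\[
\Delta\ge\sum_{x<y}\omega^\Gamma_{xy}\la\sigma_x\sigma_y\ra_{\Lambda,I_*+v,0}.
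\]
By \eqref{omega} and Lemma \ref{start}, this is at least the first sum in \eqref{key}, up to $o(1)$.

\smallskip
\emph{The walls.} We treat the levels $j=0,\dots,k-1$ in turn, raising $I$ from $I_j$ to $I_{j+1}$. If $j$ is near, put $w=w_j$ and $I=I_j+sw$, for $s\in[0,1]$. If $j$ is far, first raise $I$ to $I_j+v_j$, and then put $w=v_j$ and $I=I_j+v_j+sw$. In both cases we add $s|h|$ to $\tilde g$ and $sh$ to $\tilde g'$ for every $j$-wall of $\Gamma$.

Let $\la\cdot\ra$ and $\la\cdot\ra'$ be the two states at time $s$. Write $b_x=\la\sigma_x\ra$ and $\la\sigma_x\ra'=b_xu_x$, where $u_x\in[-1,1]$. By Lemma \ref{leb},
\begin{equation}\label{der}
\frac{d\Delta}{ds}\ge\sum_{x<y}w(y-x)\,b_xb_y|u_x-u_y|+\sum_{j\text{-walls}}\sum_xb_x\big(|h_x|-h_xu_x\big).
\end{equation}
All terms are nonnegative. To each $j$-wall we assign the bonds whose left endpoint lies in its window. By D, no bond is assigned twice.

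Fix a $j$-wall and let $\delta=\bar u_{B^+}-\bar u_{B^-}\in[-2,2]$, where the bars denote averages. We have $I\ge I_j$, and $\tilde g\ge\lambda/\ell_j$ on $W$. So (b) gives $b_x\ge\rho_*$ on the smallest interval $V$ containing $B^+\cup B^-$, for all $s$, once $\Lambda$ is large. The field term of this wall in \eqref{der} is therefore at least $\rho_*^2e_j(2-\delta)$. We claim that its bonds contribute at least
\begin{equation}\label{claim}
\rho_*^2e_j(|\delta|-4\eps).
\end{equation}

\emph{Near levels.} Write the two intervals of the wall as $B$ and $B+S$, with $S>0$. Let $r\le32\ell_j\le\eps|B|$ and $\nu=\lfloor S/r\rfloor$. Since $0\le S-\nu r<r$,
\[
\Big|\sum_{x\in B}(u_x-u_{x+\nu r})\Big|\ge|B||\delta|-2r .
\]
Split each difference into $\nu$ steps of length $r$. All steps lie in $V$, and each is used at most $(|B|+r)/r$ times. Hence
\[
\sum_{x,\,x+r\in V}|u_x-u_{x+r}|\ge r\,\frac{|B||\delta|-2r}{|B|+r}\ge r(|\delta|-4\eps).
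\]
Multiply by $\rho_*^2w_j(r)$ and sum over $r$. As $\sum_rrw_j(r)=e_j$, we obtain \eqref{claim}.

\emph{Far levels.} Here $|B^\pm|=\ell_j$, and $V=[x_0,x_0+16\ell_j)$ for some $x_0$. Let $\psi(y)=v_j(y-x_0)$ if $32\ell_j<y-x_0\le R$, and $\psi(y)=0$ otherwise. For $R$ large, regularity and the definition of a far level give
\[
\ell_j\|\psi\|\ge\eps2^{-j-4}\beta\,\ell_jF_A(32\ell_j)\ge\eps2^{-j-5}\beta_0\kappa K4^j .
\]
By \eqref{K}, $\rho_*^2\ell_j\|\psi\|>e_j+\lambda$. By (b), $\mm(I_j,\lambda/\ell_j)\ge\rho_*$, so Lemma \ref{var} yields
\[
\ell_j\sum_y\psi(y)\la\sigma_{x_0}\sigma_y\ra_{I_j+v_j,0}\ge\rho_*^2\ell_j\|\psi\|-\lambda>e_j .
\]
The Griffiths inequalities give $b_y\ge b_{x_0}\la\sigma_{x_0}\sigma_y\ra_{\Lambda,I_j+v_j,0}$. Thus $\ell_j\sum_y\psi(y)b_y\ge\rho_*e_j$ for large $\Lambda$.

Since $A$ is nonincreasing, $v_j(y-x)\ge\psi(y)$ for $x\in V$ and $y$ in the support of $\psi$. Also, $\sum_{x\in B^+\cup B^-}|u_x-u_y|\ge\ell_j|\delta|$ for every $y$. The bonds from $B^+\cup B^-$ to the support of $\psi$ therefore contribute at least
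\[
\rho_*\ell_j|\delta|\sum_y\psi(y)b_y\ge\rho_*^2e_j|\delta| .
\]
This proves \eqref{claim} in the far case as well.

Adding the field term, we see that each $j$-wall contributes at least $(2-4\eps)\rho_*^2e_j$ to \eqref{der}, whatever the value of $\delta$. Integration over $s$ gives \eqref{key}.

\smallskip
\emph{The probability of $\Gamma$.} Let $Y=\sum_xg'_x\sigma_x-\sum_{x<y}\omega^\Gamma_{xy}\sigma_x\sigma_y$. By \eqref{field},
\[
\la e^Y\ra_{\Lambda,I_k,0}\le e^{\mu\|g\|}\,\frac{Z_\Lambda(I_k-\omega^\Gamma,g')}{Z_\Lambda(I_k,g)},\qquad
\mu\|g\|\le\sum_{\rm seeds}\mu\|\gamma\|+\sum_{\rm walls}(2\mu\rho_*e_j+C_0).
\]
If $\Gamma$ is present, then by \eqref{X}
\[
Y\ge\sum_{\rm seeds}\Big(\tau-M^2\sum_{x<y}\omega_{xy}+\mu\|\gamma\|\Big)+\sum_{\rm walls}2\rho\rho_*e_j .
\]
Apply Markov's inequality and \eqref{key}, and let $\Lambda\uparrow\Z$. The probability that $\Gamma$ is present is at most
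\[
\exp\Big(-\sum_{\rm seeds}\frac\tau2-\sum_{\rm walls}\Big[2\rho_*e_j\big(\rho+(1-2\eps)\rho_*-\mu\big)-C_0\Big]\Big).
\]
Since $\mu\le(1+\eps)M$, we have $\rho+(1-2\eps)\rho_*-\mu\ge(1-9\eps)M$. Each square bracket is thus at least
\[
2(1-4\eps)(1-9\eps)(1-3\eps)\beta_0cM^2\log N_j-C_0\ \ge\ a\log N_j-C_0 ,
\]
which is the energy of the wall. This proves (a).
\end{proof}

By part (b), $\mm(\beta J,\lambda/\ell_k)\ge\mm(I_k,\lambda/\ell_k)\ge\rho_*$ for every $k$. Letting $k\to\infty$ we find $M(\beta)\ge\rho_*>0$. As $\beta<\beta_0$, Proposition \ref{open} is proved.

If Theorem \ref{thm2} failed, the proposition would apply with $\beta_0=\beta_c$, and this contradicts the definition of $\beta_c$. \qed

\section{Concluding remarks}\label{conc}

For regular chains a single number describes the onset of order. There is no transition if $C_-=0$. If $0<C_-<\infty$, the transition, which exists by \cite{WLCY}, has a jump of size $(2\beta_cC_-)^{-1/2}$. If $C_-=\infty$ it is continuous.

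Theorem \ref{thm1} needs no hypothesis on $J$, but the equality in Corollary \ref{cor} needs one. As noted in \cite{WLCY}, spreading the bonds onto the multiples of an integer $d$ leaves $\beta_c$ and $M$ unchanged and multiplies $C_\pm$ by $d$. We conjecture that the equality holds whenever the support of $J$ generates $\Z$, but we have not proved this. The simplest open case is the dyadic chain of \cite{WLCY}, with $J(2^k)$ proportional to $2^{-k}$ and no other bonds. That chain becomes regular when $\delta r^{-2}$ is added, for any $\delta>0$.

Regularity was used only for the seeds and for the far levels. The estimate at the near levels, which produces the sharp constant, holds for arbitrary bond lengths. What is missing for very sparse couplings is a way to show that a long block is ordered as a whole, and not separately on sublattices.

Lemmas \ref{leb} and \ref{ly} rely on properties of the Ising model, so our argument does not cover percolation or Potts chains. Lemma \ref{ly} is also not quantitative. In particular we obtain no rate for $M(\beta)\to0$ as $\beta\downarrow\beta_c$ when $C_-=\infty$.

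\end{document}
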